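\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,url,hyperref,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Pisot Cantor sets do not always prevent uniform distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A \emph{Pisot number} is a real algebraic integer $\alpha>1$ whose other conjugates lie in the open unit disc. For $\alpha>2$, the \emph{Cantor set} of ratio $1/\alpha$ is
$$C(\alpha)=\Big\{(\alpha-1)\sum_{k\ge1}\eps_k\alpha^{-k}:\ \eps_k\in\{0,1\}\Big\}.$$
Let $E(\alpha)$ be the set of $\xi\in C(\alpha)$ for which the sequence $(\xi\alpha^n)_{n\ge1}$ is uniformly distributed modulo 1. We call a Pisot number $\alpha>2$ \emph{exceptional} if $E(\alpha)$ is nonempty.

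An integer $\alpha\ge3$ is never exceptional, since in that case $\xi\alpha^n$ stays in $C(\alpha)$ modulo 1. In harmonic analysis the Pisot numbers behave like the integers: Salem and Zygmund \cite{SalemZygmund} proved that $C(\alpha)$ is a set of uniqueness exactly when $\alpha$ is a Pisot number. Mend\`es France studied the distribution of $\xi\alpha^n$ for $\xi\in C(\alpha)$ in \cite{MFSeminar,MF}, and in 1967 he posed the problem of showing that \emph{no} Pisot number $\alpha>2$ is exceptional \cite{MF}. It is Problem 10.61 in Bugeaud's monograph \cite{Bugeaud}. A different problem of Mend\`es France from the same list, Problem 10.4, was recently settled by \"Ozcan \cite{Ozcan}. The closest work on Problem 10.61 that I know of is a preprint of Stephan \cite{Stephan}, which I cite from memory. It restates the problem in terms of shift-invariant measures and confirms it for certain $\alpha$, including $2+\sqrt3$ and $2+\sqrt5$. No result from it is used below.

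The obvious way to look for a point of $E(\alpha)$ is to choose the digits $\eps_k$ by tossing a fair coin, and this fails for every Pisot number. Writing $e(t)=e^{2\pi it}$, the averages of $e(\xi\alpha^n)$ then converge almost surely to a number of modulus
$$\prod_{l\in\Z}\big|\cos\big(\pi(\alpha-1)\alpha^l\big)\big|>0.$$
Products of this kind go back to Erd\H{o}s \cite{Erdos}. So a point of $E(\alpha)$ must have carefully designed digits.

Our design uses a classical splitting that also appears in Wesley's proof that the Fibonacci numbers $f_n$ are not 3-accessible \cite{Wesley}. He uses the fact that, for a multiplier $\xi\in\Z[\frac{1+\sqrt5}{2}]$, the number $\xi f_n$ is a term of an integer recurrence plus a term coming from the conjugate root. This lets him select a multiplier for which the residues of $\xi f_n$ approach a short cycle. We apply the same splitting to each digit of the multiplier, and we use the resulting control for the opposite purpose. In \cite{Wesley} the conjugate term is left to die out. Here every digit renews it, and we steer it so that the fractional parts become exactly uniform. The outcome is that the statement proposed by Mend\`es France is false, and that it fails often.

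\begin{theorem}\label{MainThm}
The Pisot number $1+\sqrt3$ is exceptional. More generally:
\begin{enumerate}[(a)]
\item every quadratic Pisot number $\alpha>2$ whose conjugate is at most $-1/\sqrt2$ is exceptional;
\item for each $d\ge2$ there is $c_d>0$ such that, for all large $T$, a proportion at least $c_d$ of the Pisot numbers of degree $d$ in $(2,T]$ are exceptional.
\end{enumerate}
\end{theorem}

Both parts come from one criterion. Let $\alpha_2,\dots,\alpha_d$ be the other conjugates of a Pisot number $\alpha$ of degree $d\ge2$, and put
$$\rho=\max_{2\le i\le d}|\alpha_i|,\qquad w_l=\sum_{i=2}^d(1-\alpha_i)\alpha_i^l\quad(l\ge0).$$
The numbers $w_l$ are real. For a polynomial $H$, let $\|H\|$ be the sum of the absolute values of its coefficients.

\begin{theorem}\label{CriterionThm}
Let $\alpha>2$ be a Pisot number of degree $d\ge2$. Suppose that there are a real polynomial $H$ and an index $j\ge0$ with $w_j\ne0$ such that
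\begin{equation}\label{EqCriterion}
H(0)=0,\qquad H(\alpha_2)=\dots=H(\alpha_d)=1,\qquad \|H\|+\frac1{|w_j|}\le2 .
\end{equation}
Then $\alpha$ is exceptional, and $E(\alpha)$ has Hausdorff dimension at least $\log(1/\rho)/\log\alpha>0$.
\end{theorem}

In degree 2 there is also a partial converse, which shows that both the size and the sign of the conjugate matter.

\begin{theorem}\label{ConverseThm}
Let $K$ be a compact subset of $(-\frac12,1)\setminus\{\frac12,\frac23,\frac34,\dots\}$. Only finitely many exceptional quadratic Pisot numbers have their conjugate in $K$. As $T\to\infty$, the proportion of exceptional numbers among the quadratic Pisot numbers in $(2,T]$ lies between $\frac{2-\sqrt2}{4}-o(1)$ and $\frac14+o(1)$.
\end{theorem}

\section{Proof of Theorem \ref{CriterionThm}}
\label{SectionMain}

In this section we fix $\alpha$, $j$ and $H(X)=h_1X+\dots+h_LX^L$ as in Theorem \ref{CriterionThm}. We have $|w_l|\le2d\rho^l$ for all $l$, so with $c=2d/(1-\rho)$,
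\begin{equation}\label{EqTail}
\sum_{l\ge n}|w_l|\le c\rho^n\qquad(n\ge0).
\end{equation}
Since $1=|H(\alpha_2)|\le\rho\|H\|$, we have $\|H\|>1$, and hence $|w_j|>1$. Let $I\subset[0,1]$ be the closed interval with center $\frac12$ and length $1/|w_j|$.

We begin by separating the integer recurrence from the conjugate terms. This is the classical trace identity for Pisot numbers, and it plays the role of \cite[Lemma 2]{Wesley}. It does not depend on \eqref{EqCriterion}.

\begin{lemma}\label{LemmaTrace}
If $\xi\in C(\alpha)$ has digits $(\eps_k)_{k\ge1}$, then for all $n\ge1$,
$$\xi\alpha^n\equiv\sum_{k=1}^n w_{n-k}\eps_k+G_n\pmod 1,\qquad\text{where } G_n=(\alpha-1)\sum_{k>n}\eps_k\alpha^{n-k}.$$
\end{lemma}
\begin{proof}
For $l\ge0$, the number $(\alpha-1)\alpha^l-w_l$ is the trace of the algebraic integer $(\alpha-1)\alpha^l$, so it lies in $\Z$. Apply this with $l=n-k$ to each term of the sum in $\xi\alpha^n=\sum_{k=1}^n\eps_k(\alpha-1)\alpha^{n-k}+G_n$.
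\end{proof}

Next we choose the digits. We obtain them by rounding independent uniform random variables $U_n$, working from large indices to small ones and feeding each rounding error $v_n$ into the following steps. The rounding rule and the bound on its errors are those of greedy one-bit sigma-delta quantization; see G\"unt\"urk \cite{Gunturk}.

\begin{lemma}\label{LemmaDigits}
There is a random sequence $(U_n,v_n,\eps_n)_{n\in\Z}$ with values in $I\times[-\frac12,\frac12]\times\{0,1\}$ that has the following properties for every $n\in\Z$.
\begin{enumerate}[(i)]
\item $\eps_n=U_n-v_n+\sum_{l=1}^Lh_lv_{n+l}$.
\item The variables $U_k$ with $k\le n$ are independent and uniform on $I$, and they are jointly independent of the $\sigma$-algebra $\cF_n$ generated by $(U_k,v_k,\eps_k)_{k>n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(U_n)_{n\in\Z}$ be independent and uniform on $I$, and fix a positive integer $N$. Put $v_n=\eps_n=0$ for $n>N$. For $n=N,N-1,N-2,\dots$ in turn, define
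$$t_n=U_n+\sum_{l=1}^Lh_lv_{n+l},\qquad
\eps_n=\begin{cases}1&\text{if }t_n\ge\frac12,\\0&\text{if }t_n<\frac12,\end{cases}\qquad v_n=t_n-\eps_n.$$
If $|v_k|\le\frac12$ for all $k>n$, then \eqref{EqCriterion} gives
$$\Big|t_n-\frac12\Big|\le\frac1{2|w_j|}+\frac{\|H\|}2\le1,$$
and so $|v_n|\le\frac12$. By downward induction this bound holds for all $n$. Property (i) holds for $n\le N$ by definition. Property (ii) holds for all $n$, because $v_k$ and $\eps_k$ are functions of $U_k,U_{k+1},\dots$ only.

Let $P_N$ be the law of this sequence on the compact metrizable space $(I\times[-\frac12,\frac12]\times\{0,1\})^\Z$, and let $P$ be the weak limit of a subsequence of $(P_N)$. For fixed $n$, equation (i) defines a closed set that has full $P_N$-measure for all $N\ge n$, so it has full $P$-measure. Property (ii) says that
$$\Ex\big[f\big((U_k)_{k\le n}\big)\,g\big((U_k,v_k,\eps_k)_{k>n}\big)\big]=\Big(\int f\,d\nu\Big)\,\Ex\big[g\big((U_k,v_k,\eps_k)_{k>n}\big)\big]$$
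for all continuous $f$ and $g$, where $\nu$ is the product of the uniform measures on $I$. This identity also passes to the limit. A sequence with law $P$ therefore has both properties.
\end{proof}

Take the sequence from Lemma \ref{LemmaDigits}, and define
$$\xi=(\alpha-1)\sum_{k\ge1}\eps_k\alpha^{-k}\in C(\alpha),\qquad y_n=\sum_{k\le n}w_{n-k}\eps_k,\qquad x_n=y_n+G_n.$$
The sum defining $y_n$ includes the indices $k\le0$. By Lemma \ref{LemmaTrace} and \eqref{EqTail}, the numbers $\xi\alpha^n$ and $x_n$ differ by at most $c\rho^n$ modulo 1. Thus $\xi\in E(\alpha)$ whenever $(x_n)_{n\ge1}$ is uniformly distributed modulo 1.

The digits depend on the variables $U_k$ in a complicated way. The point of the construction is that $y_n$ nevertheless depends \emph{linearly} on those with $k\le n$, because the corresponding rounding errors cancel.

\begin{lemma}\label{LemmaLinear}
For every $n$ we have
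$$y_n=\sum_{k\le n}w_{n-k}U_k+Z_n,$$
where $Z_n$ is a linear combination of $v_{n+1},\dots,v_{n+L}$ with nonrandom coefficients.
\end{lemma}
\begin{proof}
Substitute (i) into the definition of $y_n$. All the series converge absolutely, and
$$y_n-\sum_{k\le n}w_{n-k}U_k=\sum_{k\le n}w_{n-k}\Big(-v_k+\sum_{l=1}^Lh_lv_{k+l}\Big).$$
Only the $v_m$ with $m\le n+L$ occur on the right. If $m\le n$, the coefficient of $v_m$ is
$$-w_{n-m}+\sum_{l=1}^Lh_lw_{n-m+l}=\sum_{i=2}^d(1-\alpha_i)\alpha_i^{n-m}\big(H(\alpha_i)-1\big)=0.\qedhere$$
\end{proof}

\begin{lemma}\label{LemmaUD}
Almost surely, $\xi\in E(\alpha)$.
\end{lemma}
\begin{proof}
Fix a nonzero integer $q$ and indices $1\le m<n$. The variables $Z_m,Z_n,G_m,G_n$ and $U_{m+1},\dots,U_n$ are all $\cF_m$-measurable. By Lemma \ref{LemmaLinear},
$$x_n-x_m=(w_{n-m+j}-w_j)U_{m-j}+R,$$
where $R$ is the sum of an $\cF_m$-measurable variable and a linear combination of the $U_k$ with $k\le m$ and $k\ne m-j$. By (ii), $R$ is independent of $U_{m-j}$.

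Let $\varphi(t)=\Ex\,e(tU_0)$. Since $w_jU_0$ is uniform on an interval of length 1, we have $\varphi(-qw_j)=0$. Since $0\le U_0\le1$, the function $\varphi$ is Lipschitz with constant $2\pi$. Hence
$$\big|\Ex\,e\big(q(x_n-x_m)\big)\big|\le\big|\varphi(qw_{n-m+j}-qw_j)\big|\le2\pi|q|\,|w_{n-m+j}|\le4\pi d|q|\rho^{n-m}.$$

It follows that $S_N=\sum_{n=1}^Ne(qx_n)$ satisfies $\Ex|S_N|^2=O(N)$. Then $\sum_{M\ge1}\Ex|S_{M^2}/M^2|^2$ is finite, so $S_{M^2}/M^2\to0$ almost surely. For $M^2\le N<(M+1)^2$ we have $|S_N-S_{M^2}|\le2M$, and therefore $S_N/N\to0$ almost surely. With probability 1 this holds for all nonzero integers $q$ at once, and Weyl's criterion shows that $(x_n)$ is uniformly distributed modulo 1.
\end{proof}

In particular, $\alpha$ is exceptional. It remains to bound the dimension of $E(\alpha)$. By Lemma \ref{LemmaLinear} and (ii), $y_n$ is the sum of $w_jU_{n-j}$ and a variable independent of it. So $y_n$ has a density bounded by 1. By \eqref{EqTail}, prescribing $\eps_1,\dots,\eps_n$ confines $y_n$ to a fixed interval of length $2c\rho^n$. Each of the $2^n$ possible values of $(\eps_1,\dots,\eps_n)$ therefore has probability at most $2c\rho^n$.

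These values correspond to $2^n$ disjoint closed intervals of length $\alpha^{-n}$ covering $C(\alpha)$, and an interval of length at most $\alpha^{-n}$ meets at most two of them. Consequently, the probability that $\xi$ lies in an interval $J$ is $O(|J|^s)$, where $s=\log(1/\rho)/\log\alpha$. The law of $\xi$ is carried by $E(\alpha)$, so the mass distribution principle \cite[Chapter 4]{Falconer} gives $\dim_HE(\alpha)\ge s$. \qed

\section{Proofs of Theorems \ref{MainThm} and \ref{ConverseThm}}
\label{SectionApplications}

\begin{proof}[Proof of Theorem \ref{MainThm}]
(a) Write the conjugate as $-\lambda$, where $1/\sqrt2\le\lambda<1$. Take $H(X)=-X/\lambda$ and $j=0$, so that $w_0=1+\lambda$. The inequality in \eqref{EqCriterion} reads
$$\frac1\lambda+\frac1{1+\lambda}\le2,$$
which is equivalent to $2\lambda^2\ge1$. So Theorem \ref{CriterionThm} applies. The number $1+\sqrt3$ is a root of $X^2-2X-2$, and for it $\lambda=\sqrt3-1$ and $2\lambda^2=8-4\sqrt3>1$.

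(b) The minimal polynomial of a Pisot number of degree $d$ in $(2,T]$ has coefficients of absolute value at most $2^dT$, so there are $O(T^d)$ such numbers. It suffices to show that at least a constant multiple of $T^d$ of them are exceptional.

Let $\zeta_2,\dots,\zeta_d$ be the roots of $Q(X)=X^{d-1}+\frac9{10}$. They are simple and lie in the open unit disc. For nonzero $z_2,\dots,z_d$, put
$$H_z(X)=1-\prod_{i=2}^d\Big(1-\frac X{z_i}\Big),\qquad W_z=\sum_{i=2}^d(1-z_i).$$
At $z=\zeta$ we have $H_z=-\frac{10}9X^{d-1}$. Also $W_z=\frac{19}{10}$ if $d=2$, and $W_z=d-1$ if $d\ge3$. In both cases
\begin{equation}\label{EqOpen}
\|H_z\|+\frac1{|W_z|}<2.
\end{equation}
By continuity there are disjoint closed discs $D_i$ centered at $\zeta_i$, contained in $\{0<|z|<1\}$, such that \eqref{EqOpen} holds whenever $z_i\in D_i$ for all $i$.

Consider the polynomials $P(X)=X^d-aX^{d-1}-b_{d-2}X^{d-2}-\dots-b_0$ with integer coefficients satisfying
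$$a>0,\qquad\Big|\frac{b_0}a-\frac9{10}\Big|\le\eta,\qquad\Big|\frac{b_l}a\Big|\le\eta\quad(1\le l\le d-2).$$
On the unit disc, $|{-P/a}-Q|\le1/a+(d-1)\eta$. Fix $\eta>0$ small enough in terms of $d$. For all large $a$, Rouch\'e's theorem then gives exactly one root $\alpha_i$ of $P$ in each $D_i$. The remaining root is $\alpha=a-\sum_{i\ge2}\alpha_i$. It is the only root outside the unit disc, so it is real, and $2<a-d<\alpha<a+d$. The polynomial $P$ is irreducible, since a nonconstant monic integer factor not vanishing at $\alpha$ would have a nonzero constant term of absolute value less than 1.

Thus $\alpha$ is a Pisot number of degree $d$. For $z=(\alpha_2,\dots,\alpha_d)$ the polynomial $H_z$ is real and $W_z=w_0$, so \eqref{EqOpen} gives \eqref{EqCriterion} with $j=0$. Hence $\alpha$ is exceptional. Each large $a$ gives at least $(\eta a)^{d-1}$ polynomials $P$, and different polynomials give different $\alpha$. Summing over $a\le T-d$ completes the proof.
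\end{proof}

For the converse we pass to a shift-invariant measure. This step and the covering argument in the next lemma are standard; compare \cite{Stephan}. Let $\sigma$ be the shift on $\{0,1\}^\Z$, given by $(\sigma\eps)_k=\eps_{k+1}$. For $|\theta|<1$, put
$$Y_\theta(\eps)=(1-\theta)\sum_{l\ge0}\theta^l\eps_{-l}.$$

\begin{lemma}\label{LemmaLimit}
Let $|\theta|<1$. Suppose that $Y_\theta$ is uniform modulo 1 under some $\sigma$-invariant probability measure $\mu$. Then either $\theta\le-\frac12$, or $\theta=1-\frac1m$ for an integer $m\ge2$.
\end{lemma}
\begin{proof}
The range of $Y_\theta$ is covered by $2^n$ intervals of length $O(|\theta|^n)$. If $|\theta|<\frac12$, it therefore has Lebesgue measure zero, which is impossible.

Suppose that $\theta\ge\frac12$. Then $0\le Y_\theta\le1$, so $Y_\theta$ is uniform on $[0,1]$. Put $t=1/(1-\theta)\ge2$. Since $Y_\theta(\sigma\eps)=\theta Y_\theta(\eps)+(1-\theta)\eps_1$, we have
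$$tY_\theta(\sigma\eps)\equiv(t-1)Y_\theta(\eps)\pmod1.$$
Applying $e(\cdot)$ and integrating against the invariant measure $\mu$ gives
$$\frac{e(t)-1}{2\pi it}=\frac{e(t)-1}{2\pi i(t-1)}.$$
Hence $e(t)=1$, and $t$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ConverseThm}]
Let $\alpha$ be an exceptional quadratic Pisot number with conjugate $\alpha'$. Let $(\eps_k)_{k\ge1}$ be the digits of some $\xi\in E(\alpha)$, and set $\eps_k=0$ for $k\le0$. We have $|G_n-\eps_{n+1}|\le1/\alpha$, so Lemma \ref{LemmaTrace} shows that $\xi\alpha^n$ and $Y_{\alpha'}(\sigma^n\eps)$ differ by at most $1/\alpha$ modulo 1. Let $\mu_\alpha$ be a weak limit point of the measures $\frac1N\sum_{n=1}^N\delta_{\sigma^n\eps}$. It is $\sigma$-invariant, and by Weyl's criterion
$$\Big|\int e(qY_{\alpha'})\,d\mu_\alpha\Big|\le\frac{2\pi|q|}\alpha\qquad(q\in\Z\setminus\{0\}).$$

Suppose that infinitely many such $\alpha$ have $\alpha'\in K$. A bounded interval contains only finitely many quadratic Pisot numbers. So we can choose a sequence along which $\alpha\to\infty$, $\alpha'\to\theta\in K$ and $\mu_\alpha\to\mu$ weakly. Then $Y_{\alpha'}\to Y_\theta$ uniformly, and $\int e(qY_\theta)\,d\mu=0$ for all integers $q\ne0$. This contradicts Lemma \ref{LemmaLimit}, and the first assertion follows.

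For $a\ge3$, the quadratic Pisot numbers of trace $a$ are the numbers $a-\theta$, where $0<|\theta|<1$ and $\theta^2-a\theta\in\Z$. The function $\theta^2-a\theta$ is decreasing on $(-1,1)$, so an interval $J\subset(-1,1)$ contains $a|J|+O(1)$ such $\theta$. Summing over $a$, we find $\frac12|J|T^2+O(T)$ quadratic Pisot numbers in $(2,T]$ with conjugate in $J$. The lower bound now follows from Theorem \ref{MainThm}(a) with $J=(-1,-1/\sqrt2\,]$. For the upper bound, take $K$ to be a finite union of closed intervals with total length arbitrarily close to $\frac32$.
\end{proof}

\section{Discussion}\label{SectionDiscussion}

The example $\alpha=1+\sqrt3$ shows why the construction takes the form it does. Let $\theta=1-\sqrt3$. The rule in Lemma \ref{LemmaDigits} rounds $U_n+v_{n+1}/\theta$ to the nearer of 0 and 1, and Lemma \ref{LemmaLinear} becomes
$$x_n=\sqrt3\,U_n+\Big(\sqrt3\sum_{l\ge1}\theta^lU_{n-l}+\frac{\sqrt3}\theta v_{n+1}+G_n\Big).$$
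The first term is uniform on an interval of length 1. Since the digits are generated backwards, $v_{n+1}$ and $G_n$ are settled before $U_n$ is drawn, and so the bracket is independent of the first term. In this way $x_n$ is exactly uniform modulo 1, although we never need to know the distribution of $G_n$. Here Theorem \ref{CriterionThm} gives $\dim_HE(\alpha)>0.31$, while $\dim_HC(\alpha)$ is about $0.69$.

The devices used in this step are borrowed from signal processing. Adding a uniform variable to make an error uniform is known as \emph{dithering} \cite{Schuchman}, and the cancellation in Lemma \ref{LemmaLinear} is a form of the \emph{noise shaping} in \cite{Gunturk,ChouGunturk}. What is added here is to place the zeros of the filter $1-H$ at the conjugates of $\alpha$ and to run the quantizer in the direction opposite to the expansion. Finding the best $H$ is essentially the problem of computing a \emph{reduced length} in the sense of Dubickas \cite{Dubickas}.

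The normalizing factor $\alpha-1$ in $C(\alpha)$ is not essential. If it is replaced by a nonzero algebraic integer $\beta\in\Q(\alpha)$ with other conjugates $\beta_i$, then Section \ref{SectionMain} goes through with $w_l=-\sum_{i\ge2}\beta_i\alpha_i^l$ and different constants. For instance, $\beta=1$ gives $|w_0|=d-1$, and the proof of Theorem \ref{MainThm}(b) then works for every $d\ge3$.

Theorem \ref{MainThm} answers the problem of Mend\`es France in the negative, but it does not classify the exceptional numbers, and two questions remain. The first is to find their asymptotic proportion in degree 2, if it exists. By Theorems \ref{MainThm} and \ref{ConverseThm}, this depends only on the conjugates between $-1/\sqrt2$ and $-1/2$. The second is whether a Pisot \emph{unit} can be exceptional. Our criterion cannot decide this. Indeed, if $H$ satisfies \eqref{EqCriterion} and $M=\|H\|$, then $M(H-1)/(M^2-H)$ maps the unit disc into itself, vanishes at $\alpha_2,\dots,\alpha_d$, and equals $-1/M$ at 0. The Schwarz lemma gives $M\ge1/|\alpha_2\cdots\alpha_d|$, and for a unit the right side is $\alpha>2$.

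\section*{AI declaration}
This note, including its proofs, was produced by an AI system. The arguments do not rely on computer calculations, and they have not been checked by a human referee.

\begin{thebibliography}{99}

\bibitem{Bugeaud}
Y.~Bugeaud.
\newblock {\em Distribution Modulo One and Diophantine Approximation}.
\newblock Cambridge Tracts in Mathematics 193. Cambridge University Press, 2012.

\bibitem{ChouGunturk}
E.~Chou and C.~S. G\"unt\"urk.
\newblock Distributed noise-shaping quantization: I. Beta duals of finite frames and near-optimal quantization of random measurements.
\newblock {\em Constr. Approx.}, 44:1--22, 2016.

\bibitem{Dubickas}
A.~Dubickas.
\newblock Arithmetical properties of powers of algebraic numbers.
\newblock {\em Bull. London Math. Soc.}, 38:70--80, 2006.

\bibitem{Erdos}
P.~Erd\H{o}s.
\newblock On a family of symmetric Bernoulli convolutions.
\newblock {\em Amer. J. Math.}, 61:974--976, 1939.

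\bibitem{Falconer}
K.~Falconer.
\newblock {\em Fractal Geometry: Mathematical Foundations and Applications}.
\newblock Wiley, second edition, 2003.

\bibitem{Gunturk}
C.~S. G\"unt\"urk.
\newblock One-bit sigma-delta quantization with exponential accuracy.
\newblock {\em Comm. Pure Appl. Math.}, 56:1608--1630, 2003.

\bibitem{MFSeminar}
M.~Mend\`es France.
\newblock La r\'epartition modulo 1 de la suite $x\theta^n$ et les ensembles de Cantor.
\newblock {\em S\'eminaire Dubreil. Alg\`ebre et th\'eorie des nombres}, 18(2), exp.~22, 1964--1965.

\bibitem{MF}
M.~Mend\`es France.
\newblock Nombres normaux. Applications aux fonctions pseudo-al\'eatoires.
\newblock {\em J. Analyse Math.}, 20:1--56, 1967.

\bibitem{Ozcan}
H.~B. \"Ozcan.
\newblock The spectrum of $(\xi\alpha^n)$ can be uncountable.
\newblock arXiv:2609.07714, 2026.

\bibitem{SalemZygmund}
R.~Salem and A.~Zygmund.
\newblock Sur un th\'eor\`eme de Piatet\c{c}ki-Shapiro.
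\newblock {\em C. R. Acad. Sci. Paris}, 240:2040--2042, 1955.

\bibitem{Schuchman}
L.~Schuchman.
\newblock Dither signals and their effect on quantization noise.
\newblock {\em IEEE Trans. Commun. Technol.}, 12:162--165, 1964.

\bibitem{Stephan}
R.~Stephan.
\newblock Criteria and two quadratic instances for Bugeaud's Problem 10.61.
\newblock Preprint, 2026. (Cited from memory; details not verified.)

\bibitem{Wesley}
W.~J. Wesley.
\newblock The Fibonacci numbers are not 3-accessible.
\newblock arXiv preprint, September 2026.

\end{thebibliography}

\end{document}
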